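# Canonical loop quantization of non-projectable Hořava gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop quantization is extended from the projectable $\lambda$-$R$ model to non-projectable Hořava gravity on a closed spatial manifold. The construction covers the full two-derivative theory, a class of six-derivative theories containing every operator of the quadratic action, and the projectable theories with arbitrary parity-even polynomial potential. The second-class lapse constraint is replaced by a maximum principle that makes sense on every graph. One global constraint remains. It becomes a bounded self-adjoint operator on the diffeomorphism-invariant Hilbert space and generates a unitary evolution in four-volume time. On the three-torus we prove that this evolution has the correct classical limit. When $\hbar\to0$ and the graph is then refined, expectation values and all their initial time derivatives converge to those of Hořava gravity. For the two-derivative theory with analytic data, the classical solution itself is recovered on a time interval independent of the graph.

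## I. INTRODUCTION

A quantum theory of gravity should supply physical states with a unitary evolution, and it should return the classical field equations when quantum effects are small. Loop quantum gravity (LQG) approaches this task without a background metric [1,2]. Its Gaussian and diffeomorphism constraints can be solved exactly, so the difficulty lies in the dynamics. It is therefore useful to know for which theories of gravity the program can be completed.

Hořava gravity [3] has a preferred foliation of spacetime. Its action is

$$
S=\frac12\int dt\int_\Sigma d^3x\,N\sqrt q\,\big(K_{ab}K^{ab}-\lambda K^2-\mathcal V-2\Lambda\big),\qquad \lambda\neq\tfrac13 .\tag{1.1}
$$

In the projectable version the lapse $N$ depends on time only. In the non-projectable version it is a field, and the potential $\mathcal V$ depends on $a_a=\partial_a\ln N$ as well as on the spatial metric [4]. At low energies

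$$
\mathcal V=-\xi R-\sigma\,a_aa^a,\qquad \sigma>0 .\tag{1.2}
$$

This is the khronometric theory. The sign of $\sigma$ is the one required for the stability of the scalar mode [4].

Zhang, Yang and Ma [5] started from this action, but then specialized to $\mathcal V=-R$ and $N=N(t)$. For that $\lambda$-$R$ model they found a connection formalism and a constraint operator on the diffeomorphism-invariant Hilbert space $\mathcal H_{Diff}$. Their physical Hamiltonian is a self-adjoint extension of a symmetric operator. The existence and uniqueness of the extension, and the classical limit, were not established. They left the non-projectable and higher-derivative theories as open problems.

Later work treated general relativity with dust [6] and a vector-tensor theory [7], both of which have first-class constraints. Self-adjointness of a graph-changing Hamiltonian was proved on a special subspace in Ref. [8]. The obstacle in the non-projectable theory is different: its local Hamiltonian constraint is of second class, and is an elliptic equation for the lapse [9,10]. It has been handled in perturbative path integrals [11], or avoided by reformulating the theory with a master constraint [12]. To our knowledge the theory (1.1) with a non-projectable lapse has not been loop quantized.

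In this paper we quantize it and prove that the resulting dynamics has the right classical limit. The classical reduction to one global constraint is due to Donnelly and Jacobson [9]. We also borrow graph-preserving dynamics [13], whose classical limit on cubic graphs was studied for general relativity in Refs. [13,14], coherent-state operators [15], the spinor representation [16,17], and unimodular time [18]. The new steps are the elimination of the lapse on an arbitrary graph and the control of the resulting nonlocal dynamics as the graph is refined.

The paper is organized as follows. Section II gives the Hamiltonian analysis and the connection formalism. The constraint operator is constructed in Sec. III and the physical states in Sec. IV. Section V derives the classical limit, and Sec. VI summarizes the results and their limitations. We take $\Sigma$ closed and connected and set $8\pi G=1$, so that $\hbar$ is an area. Internal indices are written in vector notation, with generators satisfying $[\tau_i,\tau_j]=\epsilon_{ijk}\tau_k$.

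## II. HAMILTONIAN ANALYSIS

Let $y=(y_1,\dots,y_m)$ with $y_k=N^{-1}\nabla_{(a_1}\cdots\nabla_{a_k)}N$, so that $y_1=a$. A parity-even potential is a scalar polynomial in $y$, the curvature and its covariant derivatives. We call it *admissible* if, for some $m\ge1$ and $c>0$,

$$
\partial_y^2\mathcal V\le-c\tag{2.1}
$$

as a quadratic form, for all values of the arguments. The potential (1.2) is admissible. So is

$$
\mathcal V=\mathcal V_0-\sum_{k=1}^3\sigma_k|y_k|^2+(b_1R+b_2\nabla^2R)\,\mathrm{tr}\,y_2,\qquad\sigma_k>0,\tag{2.2}
$$

where $\mathcal V_0$ is any scalar polynomial in the curvature and its derivatives. Around flat space, (2.2) contains each operator of the six-derivative quadratic action of Ref. [4] with an independent coefficient. From now on $\mathcal V$ is admissible.

The momentum is $p^{ab}=\frac{\sqrt q}{2}(K^{ab}-\lambda Kq^{ab})$. Apart from the diffeomorphism constraint $C(\vec N)$, the Hamiltonian is $H[N]+\Lambda\,\Omega[N]$, where

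$$
H[N]=\int_\Sigma N\Big[\frac2{\sqrt q}\Big(p_{ab}p^{ab}-\frac{\lambda p^2}{3\lambda-1}\Big)+\frac{\sqrt q}2\mathcal V\Big],\qquad\Omega[N]=\int_\Sigma N\sqrt q .\tag{2.3}
$$

Variation of the lapse gives

$$
\mathcal E(N)\equiv\frac1{\sqrt q}\frac{\delta H}{\delta N}=-\Lambda .\tag{2.4}
$$

Since $H$ is homogeneous of degree one, $\mathcal E$ is invariant under constant rescalings of $N$, and $H[N]=\int\sqrt q\,N\mathcal E(N)$.

We restate the reduction of Ref. [9] as a maximum principle, because this form survives discretization. Let $y$ and $y'$ belong to positive lapses $N$ and $N'$. By (2.1),

$$
N'\mathcal V(y')\le N'\big[\mathcal V(y)+\partial_y\mathcal V(y)\cdot(y'-y)\big]-\tfrac c2N'|y'-y|^2 .
$$

The product $N'y'$ is linear in $N'$, and the first term on the right is the derivative of $N\mathcal V$ in the direction $N'$. Integration gives

$$
H[N']\le\int_\Sigma\sqrt q\,N'\mathcal E(N)-\frac c4\int_\Sigma\sqrt q\,N'|y_1'-y_1|^2 .\tag{2.5}
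$$

Let $\mathcal P$ be the set of smooth data for which $\mathcal E(N)=\text{const}$ has a smooth positive solution. Every classical solution lies in $\mathcal P$. By (2.5) the lapse is then unique up to scale, and the constant equals

$$
h=\max_{N>0}\frac{H[N]}{\Omega[N]} .\tag{2.6}
$$

For (1.2), the substitution $N=u^2$ shows that $-h$ is the least eigenvalue of $-2\sigma\nabla^2-\mathcal E(1)$, as found in Ref. [9]. The ground state is positive, so in that case $\mathcal P$ contains all data.

We fix the scale by $\Omega[N]=1$ and put $N=e^\varphi$. Then $(\varphi,\eta=h)$ is the critical point, and $h$ the critical value, of

$$
\mathcal W(\varphi,\eta)=H[e^\varphi]-\eta\,\big(\Omega[e^\varphi]-1\big).\tag{2.7}
$$

Let $\mathcal L$ be the Hessian of $\mathcal W$ in $(\varphi,\eta)$ at this point. Under $\delta\varphi=\psi$ one has $\delta y_1=\nabla\psi$, and $\delta y_m=\nabla^m\psi$ up to lower orders. The $\varphi\varphi$ block of $\mathcal L$ is the form

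$$
\frac12\int_\Sigma N\sqrt q\;\partial_y^2\mathcal V(\delta y,\delta y)\le-\frac c2\int_\Sigma N\sqrt q\,|\nabla\psi|^2 .\tag{2.8}
$$

This block is elliptic and self-adjoint, and its kernel consists of the constants. The $\varphi\eta$ block is the nowhere vanishing function $-N\sqrt q$. Hence $\mathcal L$ is invertible on smooth functions. By the implicit function theorem $\mathcal P$ is open, and $N$ and $h$ depend smoothly on the data.

The second-class constraints can thus be written as $p_N=0$ and $N=N(q,p)$. Solving them does not change the brackets of $q$ and $p$, and it leaves the single constraint $h+\Lambda=0$. Since $\mathcal W$ is stationary, $\delta h=\delta H[N]-h\,\delta\Omega[N]$ at fixed $N$. Therefore $h$ generates exactly the field equations of (1.1), in the gauge $\Omega[N]=1$.

We now pass to the variables of Ref. [5]. Define $\tilde K^{ab}$ by $p^{ab}=\frac{\sqrt q}2(\tilde K^{ab}-\tilde Kq^{ab})$, and let

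$$
A_a=\Gamma_a+\gamma\tilde K_a,\qquad E^a=\sqrt q\,e^a,\qquad\{A^i_a(x),E^b_j(x')\}=\gamma\delta^b_a\delta^i_j\delta^3(x,x'),
$$

with $\gamma>0$ and $\tilde K_a=\tilde K_a{}^be_b$. The Gaussian constraint is $\mathscr D_aE^a=0$, where $\mathscr D_a=\partial_a+A_a\times$. With $\varsigma=\mathrm{sgn}\det E$,

$$
e_a=\frac{\varsigma\,\epsilon_{abc}E^b\times E^c}{2|\det E|^{1/2}},\qquad q_{ab}=e_a\cdot e_b .\tag{2.9}
$$

The spin connection $\Gamma$ is torsion free, so

$$
\epsilon^{abc}e_d\cdot\mathscr D_ae_b=\gamma\,\epsilon^{abc}(\tilde K_a\times e_b)\cdot e_d=\gamma\varsigma\sqrt q\,(\tilde K\delta^c_d-\tilde K_d{}^c).
$$

For every $\lambda$, the momentum is therefore given by the torsion of $A$:

$$
p^{cd}=-\frac{\varsigma}{2\gamma}\,\epsilon^{ab(c}q^{d)f}\,e_f\cdot\mathscr D_ae_b .\tag{2.10}
$$

Equations (2.9) and (2.10) express $h$ through $(A,E)$. It is invariant under gauge transformations and diffeomorphisms, so it commutes with their generators.

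To summarize, the non-projectable theory is an $su(2)$ connection dynamics with one global Hamiltonian constraint, and its first-class constraints form a Lie algebra. The projectable theory is obtained by restricting (2.6) to constant $N$. No condition on the polynomial $\mathcal V$ is needed then, and all steps below that concern the lapse become trivial.

## III. QUANTIZATION OF THE NON-PROJECTABLE THEORY

The kinematics is that of LQG [1,2]. Group averaging gives $\mathcal H_{Diff}=\bigoplus_{[\alpha]}\mathcal H_{[\alpha]}$, a sum over diffeomorphism classes of graphs. The summand $\mathcal H_{[\alpha]}$ is isomorphic to the space of gauge-invariant functions on $\alpha$ that have nonzero spin on every edge and are invariant under the graph symmetry group $GS_\alpha$.

### A. The constraint on a graph

An oriented edge carries a holonomy $U$ and a flux $X$ at its source, with

$$
\{U,X_i\}=\gamma\tau_iU,\qquad\{X_i,X_j\}=\gamma\epsilon_{ijk}X_k .\tag{3.1}
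$$

The reversed edge carries $U^{-1}$ and $-\mathrm{Ad}(U^{-1})X$.

Call a vertex of valence at least four a *node*. A *framing* chooses an ordered triple of distinct outgoing edges at each node $v$. We denote their endpoints, holonomies and fluxes by $v_a$, $U_a(v)$ and $X^a(v)$. If an endpoint is not a node, we put $v_a=v$ and $U_a(v)=1$. A *defect* is an edge used with both orientations, or a triple $(v,a,b)$ with $(v_a)_b\ne(v_b)_a$. The *best* framings are those with the fewest defects. This notion refers only to the abstract graph.

For a given framing let $\Delta_af(v)=f(v_a)-f(v)$. Define $e_a$, $q_{ab}$ and $p^{ab}$ at each node by (2.9) and (2.10), with the replacements

$$
E^a\to X^a(v),\qquad\mathscr D_ae_b\to\mathrm{Ad}(U_a(v))\,e_b(v_a)-e_b(v).\tag{3.2}
$$

Then $q_{ab}$ and $p^{ab}$ are gauge invariant. Assign a number $N_v>0$ to each node. In the coordinate expressions of the integrands in (2.3), replace each $\partial_1^{\mu_1}\partial_2^{\mu_2}\partial_3^{\mu_3}$ acting on $q$ or $N$ by $\Delta_1^{\mu_1}\Delta_2^{\mu_2}\Delta_3^{\mu_3}$. Sum over the nodes and average over the best framings. This defines $H_\alpha[N]$ and $\Omega_\alpha[N]=\sum_vw_vN_v$ wherever no determinant of three chosen fluxes vanishes. We set

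$$
h_\alpha=\sup_{N>0}\frac{H_\alpha[N]}{\Omega_\alpha[N]},\tag{3.3}
$$

and $h_\alpha=0$ if there are no nodes.

The differences at a node form the jet of some metric and some lapse, so (2.1) applies to them. Moreover $N_vy(v)$ is still linear in $N$. With $\mathcal E_\alpha(N)_v=w_v^{-1}\partial H_\alpha/\partial N_v$, the derivation of (2.5) gives

$$
H_\alpha[N']\le\sum_vw_vN'_v\,\mathcal E_\alpha(N)_v-\frac c4\,\overline{\sum_v\sqrt q\,N'_v\,|y_1'-y_1|^2},\tag{3.4}
$$

where the bar denotes the average over best framings. Taking $N=1$ shows that $h_\alpha$ is finite. It is measurable because it is a supremum of continuous functions.

### B. The constraint operator

The function $h_\alpha$ is not polynomial, so we quantize it with coherent states. Spinor coherent states have the advantage of requiring no auxiliary length scale.

Attach spinors $z,\tilde z\in\mathbb C^2$ to the two ends of each edge, with $\{z^A,\bar z^B\}=i\gamma\delta^{AB}$ and likewise for $\tilde z$. Write $[z|w]=z^0w^1-z^1w^0$. Define the fluxes at the two ends, and $U\in SU(2)$, by

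$$
X_i=-iz^\dagger\tau_iz,\qquad\tilde X_i=-i\tilde z^\dagger\tau_i\tilde z,\qquad[z|U\tilde z]=|z||\tilde z| .\tag{3.5}
$$

The matching condition $|z|=|\tilde z|$ generates the phase rotations $(z,\tilde z)\to(e^{i\theta}z,e^{-i\theta}\tilde z)$. Symplectic reduction by it gives the phase space (3.1) with $X\neq0$ [16].

Let $\kappa=\gamma\hbar$, and equip spinor space with the normalized Gaussian measure of weight $e^{-(|z|^2+|\tilde z|^2)/\kappa}$. By Schur orthogonality, the map

$$
\psi\mapsto\int dU\,\psi(U)\sum_j\frac{\sqrt{2j+1}}{(2j)!}\Big(\frac{[z|U\tilde z]}\kappa\Big)^{2j}\tag{3.6}
$$

is unitary from $L^2(SU(2))$ onto the phase-invariant holomorphic functions in $L^2$ [17].

Let $P$ be the orthogonal projection onto holomorphic functions, and let $Q(f)=PfP$. Since $Q(\bar z)=\kappa\partial_z$, the operator $Q(X_i)$ is exactly the flux operator of LQG. The operator $Q(U)$ differs from the holonomy operator only in its treatment of the factor $1/(|z||\tilde z|)$ in $U$. The former takes a Gaussian mean of this factor, and the latter replaces it by $[\kappa^2(2j+1)(2j+2)]^{-1/2}$ between spins $j$ and $j+\frac12$. Their ratio is $1+O(1/j)$.

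Collect the spinors of $\alpha$ into a vector $Z$. Gauge transformations, phase rotations and graph symmetries generate a compact group $G_\alpha$ of unitary linear maps of $Z$. Here an edge reversal acts by $(z,\tilde z)\to(\tilde z,-z)$. Under (3.6), $\mathcal H_{[\alpha]}$ becomes the space of $G_\alpha$-invariant holomorphic functions with no spin-zero component on any edge. Let $\Pi_\alpha$ be the orthogonal projection onto it.

We regard $h_\alpha$ as a function of $Z$, using for each flux the spinor at the corresponding node. It is $G_\alpha$-invariant. It is defined almost everywhere, because each flux determinant is a nonzero polynomial. Let $\chi(s)=\max\{-1/\hbar,\min\{s,1/\hbar\}\}$. We define

$$
\hat h=\bigoplus_{[\alpha]}\Pi_\alpha\,\chi(h_\alpha)\,\Pi_\alpha .\tag{3.7}
$$

The truncation $\chi$ is a choice of quantization. For $|\Lambda|<1/\hbar$, the constraints $\chi(h)+\Lambda$ and $h+\Lambda$ have the same zeros and coincide near them. They therefore define the same classical theory.

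Each summand in (3.7) is a compression of multiplication by a bounded real function, and it does not depend on the representative of $[\alpha]$. Hence $\hat h$ is a self-adjoint operator on all of $\mathcal H_{Diff}$, with $\|\hat h\|\le1/\hbar$. No choice of extension arises.

## IV. A PHYSICAL HAMILTONIAN AND PHYSICAL STATES

The global time reparametrizations remain. Reference [5] dealt with them by adding a global dust variable. Here the normalization $\Omega[N]=1$ suggests a global version of the unimodular clock [18]. We let $\Lambda$ depend on $t$ and add $\int dt\,\Lambda\dot T$ to (1.1). The new equations are $\dot\Lambda=0$ and $\dot T=\Omega[N]$. Thus the solutions are those of Hořava gravity with $\Lambda$ as an integration constant, and $T$ is the elapsed four-volume.

Since $\{T,\Lambda\}=1$, the constraint $\Lambda+h=0$ becomes

$$
i\hbar\,\partial_T\Psi(T)=\hat h\,\Psi(T),\qquad\Psi(T)=e^{-iT\hat h/\hbar}\Psi .\tag{4.1}
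$$

Every $\Psi\in\mathcal H_{Diff}$ gives exactly one solution, and the inner product is conserved. The physical Hilbert space is therefore isomorphic to $\mathcal H_{Diff}$. The spectral decomposition of $\hat h$ resolves it according to the value of $-\Lambda$.

By an *observable* $O$ we mean a bounded smooth real function of finitely many integrals $\int\sqrt q\,f$. Here each $f$ is a scalar polynomial in $p^{ab}/\sqrt q$, the curvature and their covariant derivatives. Discretizing these integrals as in Sec. III A gives a function $O_\alpha$, and we put $\hat O=\bigoplus\Pi_\alpha O_\alpha\Pi_\alpha$. The operators $e^{iT\hat h/\hbar}\hat Oe^{-iT\hat h/\hbar}$ are Dirac observables of the quantum theory.

## V. THE CLASSICAL LIMIT

Let $\Sigma=\mathbb R^3/\mathbb Z^3$, and let $\alpha$ be the cubic graph of spacing $\ell=1/n$, with $n$ large. Fix data $(A,E)\in\mathcal P$ that satisfy the Gaussian constraint. We first compare the flow of $h_\alpha$ with that of $h$. We then compare the quantum evolution with the flow of $h_\alpha$.

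### A. Lattice equations and initial data

The 48 constant framings have no defects, and for $n\ge5$ they are the only such framings. To see this, let $d_a(v)$ be the unit directions of a framing without defects. For $a\neq b$, the vector $d_a(v)+d_b(v_a)=d_b(v)+d_a(v_b)$ is nonzero, because no edge is reversed. It is written as a sum of two unit steps in two different ways. Hence $d_a(v)\perp d_b(v)$ and $d_b(v_a)=d_b(v)$. It follows that $d_a(v_a)=\pm d_a(v)$, and the minus sign would reverse an edge. The frame is thus invariant under three translations that generate the lattice.

In the standard framing, introduce lattice fields by $U_a=\exp(\ell A_a)$ and $X^a=\ell^2E^a$, and let $D_a=\Delta_a/\ell$. A *local expression* is a smooth function of $\ell$ and of finitely many shifted differences of the fields. Its *limit* is obtained by setting $\ell=0$, dropping the shifts and replacing $D$ by $\partial$. Differences of local expressions are again local, by the identity

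$$
Dg(u)=\int_0^1ds\,g'(u+s\ell Du)\,Du .
$$

The integrands in (2.3) are densities, covariant under dilations, permutations and reflections of the coordinates. Hence, for each of the 48 framings, $H_\alpha$ and $\Omega_\alpha$ are sums $\ell^3\sum_x$ of local expressions whose limits are these integrands.

Define $\mathcal W_\alpha$ as in (2.7), and write $\delta/\delta u=\ell^{-3}\partial/\partial u(x)$. Summation by parts shows that the variational derivatives of $\mathcal W_\alpha$ are local expressions whose limits are those of $\mathcal W$. At a nondegenerate critical point $(\varphi,\eta)$, the brackets (3.1) give the following equations for the flow of $h_\alpha$, with no sum over $a$:

$$
\dot A_a=\gamma B\,\frac{\delta\mathcal W_\alpha}{\delta E^a},\qquad
\dot E^a=-\gamma B^T\frac{\delta\mathcal W_\alpha}{\delta A_a}+\gamma\ell\,\frac{\delta\mathcal W_\alpha}{\delta E^a}\times E^a .\tag{5.1}
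$$

Here $B=B(\ell A_a)$ is the inverse of the right-translated differential of the exponential map. It is analytic near zero, and $B(0)=1$. The limit of (5.1) is the continuum system.

We call a family of lattice functions *regular* if it has an asymptotic expansion $\sum_k\ell^kf_k(x)$ with smooth $f_k$, uniformly on the lattice and to every order. Local expressions map regular families to regular families. The same holds for the sums $\ell^3\sum_x$, since Riemann sums of smooth periodic functions converge faster than any power of $\ell$.

We need initial data that satisfy the lattice Gaussian constraint exactly. In terms of the given continuum fields, take

$$
X^a(x)=\ell^2E^a(x),\qquad U_a(x-\ell\hat a)=\exp\ell\big[A_a(x-\ell\hat a)+\beta(x)\times e_a(x)\big].\tag{5.2}
$$

The constraint at $x$ reads

$$
\ell^{-3}\sum_a\big[X^a(x)-\mathrm{Ad}(U_a(x-\ell\hat a)^{-1})X^a(x-\ell\hat a)\big]=0 .
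$$

It involves the unknown $\beta$ only at $x$. Its left side is smooth in $(x,\ell,\beta)$, and at $\ell=0$ it equals

$$
\mathscr D_aE^a+(\beta\times e_a)\times E^a=-2\sqrt q\,\beta .
$$

The implicit function theorem gives a smooth solution $\beta(x,\ell)$ with $\beta(x,0)=0$. It is analytic if the data are. Thus (5.2) is a regular family with limit $(A,E)$.

### B. Convergence of the lapse and of the time derivatives

Following Strang's method [19], insert power series in $\ell$ for $(\varphi,\eta)$ into the critical point equations of $\mathcal W_\alpha$. At order zero we take the continuum solution. At order $k$ we obtain $\mathcal L(\varphi_k,\eta_k)=$ known smooth terms, which is solvable by Sec. II. For any $M$, truncation and rescaling then give $\bar N$ and $\bar\eta$ with

$$
\mathcal E_\alpha(\bar N)=\bar\eta+O(\ell^M),\qquad\Omega_\alpha[\bar N]=1,\qquad H_\alpha[\bar N]=\bar\eta+O(\ell^M).
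$$

Let $N'$ be any positive lapse with $\Omega_\alpha[N']=1$ and $H_\alpha[N']\ge H_\alpha[\bar N]$, and put $u=N'/\bar N$. We have

$$
\frac{D_aN'}{N'}-\frac{D_a\bar N}{\bar N}=\frac{\bar N(x+\ell\hat a)}{\bar N(x)}\,\frac{D_au}{u}.
$$

Keeping only the standard framing in the last term of (3.4), we obtain

$$
H_\alpha[N']=\bar\eta+O(\ell^M),\qquad\ell^3\sum_x\frac{|Du|^2}{u}\le C\ell^M .\tag{5.3}
$$

The normalization of $N'$ implies $u\le C\ell^{-3}$. Therefore $|Du|\le C\ell^{M/2-3}$ at every site. A weighted mean of $u$ equals one, so

$$
\max_x|u-1|\le C\ell^{M/2-3}.\tag{5.4}
$$

For $M>6$ and small $\ell$, all these $N'$ lie in a compact set of strictly positive lapses. The supremum (3.3) is therefore attained. By (3.4) the normalized maximizer $N_\alpha$ is unique. Since $M$ is arbitrary, $N_\alpha$ and $h_\alpha$ are regular, with limits $N$ and $h$. In particular, $h_\alpha=h+O(\ell)$.

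Now consider the Hessian $\mathcal L_\alpha$ of $\mathcal W_\alpha$. The computation of (2.8) applies on the lattice. It shows that the $\varphi\varphi$ block annihilates constants and is bounded above by $-c'\ell^3\sum|D\psi|^2$, with $c'>0$ independent of $\ell$.

In the equation $\mathcal L_\alpha(\psi,\eta')=(f,g)$, summing the first component over the lattice determines $\eta'$. Pairing it with $\psi$ and using the discrete Poincaré inequality bounds $D\psi$. The second component fixes the mean of $\psi$. In discrete Sobolev norms this gives

$$
\|\psi\|_1+|\eta'|\le C\big(\|f\|_{-1}+|g|\big),\tag{5.5}
$$

with $C$ independent of $\ell$.

Two consequences follow. First, the critical point persists under small changes of $Z$, and by (3.4) it remains the maximizer. Hence $h_\alpha$ is smooth near the initial data. Second, $\mathcal L_\alpha^{-1}$ preserves regular families. Indeed, one solves order by order with $\mathcal L^{-1}$ and estimates the remainder by (5.5), which loses only a factor $\ell^{-3/2}$ in the maximum norm.

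Differentiate (5.1) $k-1$ times at $T=0$. This expresses the $k$th time derivative of $(A,E)$ as a local expression in lower derivatives of $(A,E,\varphi,\eta)$. Next differentiate the critical point equations $k$ times. This expresses $\mathcal L_\alpha(\varphi^{(k)},\eta^{(k)})$ through quantities already determined.

By induction, all time derivatives at $T=0$ are regular. Their limits obey the continuum recursion, so they are the derivatives prescribed by the Hořava field equations. For every observable and every $k\ge0$,

$$
\frac{d^kO_\alpha}{dT^k}\Big|_{T=0}=\frac{d^kO}{dT^k}\Big|_{T=0}+O(\ell).\tag{5.6}
$$

### C. Convergence on a fixed time interval

In this subsection $\mathcal V$ is (1.2) and the data are real analytic. The continuum lapse is then analytic by elliptic regularity. We show that the lattice solutions are bounded on a complex time disc independent of $n$.

Let $f_k$, $k\in\mathbb Z_n^3$, be the Fourier coefficients of a lattice function, and let $|k|$ be the length of the shortest representative of $k$. Define spaces $\mathcal S^r_\rho$ by

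$$
\|f\|_{r,\rho}^2=\sum_k(1+|k|)^{2r}e^{2\rho|k|}|f_k|^2 .
$$

Since $|k|$ is subadditive, the usual convolution estimate shows that $\mathcal S^r_\rho$ is an algebra for $r\ge2$, and that $\mathcal S^2_\rho$ multiplies $\mathcal S^1_\rho$ into itself. Shifts are isometries, and $\|f\|_{r+1,\rho}$ is equivalent to $\|f\|_{r,\rho}+\|Df\|_{r,\rho}$. For $\rho'<\rho\le\rho_0$ we also have

$$
\ell\|f\|_{r+1,\rho}\le C\|f\|_{r,\rho},\qquad\|f\|_{r+1,\rho'}\le\frac{C}{\rho-\rho'}\|f\|_{r,\rho}.\tag{5.7}
$$

For small $\rho_0$, the lattice restriction of a function holomorphic and bounded in a fixed strip has bounded norms. All constants and radii below are independent of $n$ and of $\rho\le\rho_0$.

Take as background the data (5.2) together with the continuum values of $(\varphi,\eta)$. Second differences enter $\mathcal W_\alpha$ only through $R$, and they enter linearly. After one summation by parts, the summand of $\mathcal W_\alpha$ is an analytic function of $\ell$, $\eta$ and finitely many shifts of

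$$
A,\quad E,\quad DE,\quad\varphi,\quad D\varphi .
$$

The reflected framings also contribute $\ell DA$, but this is a difference of shifts of $A$.

Expand the summand and its first derivatives about the background. By Cauchy's estimates and the algebra property, the series converge when the listed quantities vary in a fixed ball of $\mathcal S^2_\rho$. Consequently

$$
\frac{\delta\mathcal W_\alpha}{\delta A}\in\mathcal S^2_\rho,\qquad\frac{\delta\mathcal W_\alpha}{\delta E},\ \frac{\delta\mathcal W_\alpha}{\delta\varphi}\in\mathcal S^1_\rho\tag{5.8}
$$

are bounded holomorphic functions of $(A,E,\varphi,\eta)$ on a fixed ball about the background in $\mathcal S^2_\rho\times\mathcal S^3_\rho\times\mathcal S^3_\rho\times\mathbb C$.

We next eliminate the lapse in these spaces. The background solves the critical point equations up to $O(\ell)$ in $\mathcal S^1_\rho\times\mathbb C$. The $\varphi\varphi$ block of its Hessian is a second-order difference operator in divergence form with analytic coefficients. It differs from a block of the type (2.8) by an $O(\ell)$ multiplication operator, so (5.5) holds.

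The commutator of this block with $D$ is again of second order. Applying the coercivity estimate to $D\psi$ and then to $DD\psi$ therefore bounds the inverse Hessian from $\mathcal S^1_0\times\mathbb C$ to $\mathcal S^3_0\times\mathbb C$.

To pass to $\rho>0$, conjugate by the multiplier $e^{\rho|k|}$. It commutes with shifts and differences. It changes multiplication by an analytic coefficient only by an operator of norm $O(\rho)$, because

$$
\big|e^{\rho(|k|-|k-k'|)}-1\big|\le e^{\rho|k'|}-1 .
$$

The inverse Hessian thus remains bounded if $\rho_0$ is small.

The contraction mapping theorem now gives $(\varphi,\eta)$ as a bounded holomorphic function of $(A,E)$ on a fixed ball of $\mathcal X_\rho=\mathcal S^2_\rho\times\mathcal S^3_\rho$, centred on the initial data. By uniqueness this function does not depend on $\rho$ and is real for real data. By (3.4) it then gives the maximizer.

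By (5.8) and the first estimate in (5.7), the right side of (5.1) is a bounded holomorphic map from this ball into $\mathcal S^1_\rho\times\mathcal S^2_\rho$. By the second estimate, it maps a ball of half the radius into $\mathcal X_{\rho'}$, with bound and Lipschitz constant $C/(\rho-\rho')$.

These are the hypotheses of the Nirenberg–Nishida theorem [20]. It states that the solution starting at the centre exists, is holomorphic in $T$, and stays in the ball of $\mathcal X_{\rho_0/2}$ for $|T|<T_1$. The number $T_1>0$ depends only on $C$, $\rho_0$ and the radius.

The same argument applies to the continuum equations, and we take $T_1$ common to both. The lattice and continuum Taylor series in $T$ then have a common geometric majorant for $|T|\le T_0=T_1/2$. Their coefficients converge by Sec. V B. Hence the lattice fields and all their differences converge to the continuum solution and its derivatives, and

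$$
\lim_{n\to\infty}\ \sup_{|T|\le T_0}|O_\alpha(T)-O(T)|=0 .\tag{5.9}
$$

### D. Semiclassical physical states

Now fix $n$, and let $Z_0$ be spinors representing the data (5.2). Let $c_Y(Z)=\exp[(Y^\dagger Z-|Y|^2/2)/\kappa]$ be the normalized coherent state centred at $Y$. Define

$$
\Phi=\int_{G_\alpha}dg\,c_{gZ_0},\qquad\Psi_{n,\hbar}=\frac{\Pi_\alpha\Phi}{\|\Pi_\alpha\Phi\|}\in\mathcal H_{Diff}.\tag{5.10}
$$

We must check that the average does not cancel. With the invariant probability measure on the orbit $\mathcal M=G_\alpha Z_0$,

$$
\|\Phi\|^2=\int_{\mathcal M}dY\exp\Big[-\frac{|Y-Z_0|^2}{2\kappa}+\frac i\kappa\,\mathrm{Im}(Y^\dagger Z_0)\Big].
$$

Near $Z_0$ write $Y=e^\zeta Z_0$, with $\zeta$ anti-Hermitian and in a complement of the Lie algebra of the stabilizer. The term of $\mathrm{Im}(Y^\dagger Z_0)$ linear in $\zeta$ is a combination of the Gaussian and matching constraints, and it vanishes by Sec. V A. The quadratic term vanishes because $\zeta^2$ is Hermitian. Rescaling $\zeta$ by $\sqrt\kappa$ and using dominated convergence, we find $\|\Phi\|^2\sim C\kappa^{\dim\mathcal M/2}$ with $C>0$.

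Call a family of vectors *concentrated* on a compact set if its norm grows at most like a power of $1/\hbar$, while its norm outside any neighbourhood of the set is $O(\hbar^\infty)$. The preceding estimate shows that $\Phi/\|\Phi\|$ is concentrated on $\mathcal M$.

After the Gaussian weight is absorbed, the kernel of $P$ has modulus proportional to $e^{-|Z-Z'|^2/2\kappa}$. Hence $P$ preserves concentration, and so does multiplication by a function bounded by $1/\hbar$. The kernel of the spin-zero projection on an edge contains the factor $e^{-(|z'|^2+|\tilde z'|^2)/2\kappa}$. This projection is therefore negligible on vectors concentrated where no flux vanishes.

It follows that $\Psi_{n,\hbar}$ is well defined for small $\hbar$ and is concentrated on $\mathcal M$. It also follows that, on invariant concentrated vectors, $\hat h$ and $\hat O$ may be replaced by $Q(\tilde h)$ and $Q(\tilde O)$ up to $O(\hbar^\infty)$. Here $\tilde h$ and $\tilde O$ are smooth, invariant and compactly supported, and they agree with $h_\alpha$ and $O_\alpha$ near the set in question.

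We use two standard facts about smooth symbols that are constant outside a compact set [21]. First, in operator norm,

$$
Q(f)Q(g)\sim\sum_\mu\frac{(-\kappa)^{|\mu|}}{\mu!}\,Q(\partial^\mu f\,\bar\partial^\mu g).\tag{5.11}
$$

The leading term of $[Q(f),Q(g)]$ is thus $i\hbar\,Q(\{f,g\})$. Second, Egorov's theorem states that $e^{iTQ(\tilde h)/\hbar}Q(f)e^{-iTQ(\tilde h)/\hbar}$ has an expansion of the same kind, uniformly for bounded $T$. Its leading symbol is $f$ composed with the flow of $\tilde h$, and all higher symbols are supported within the support of the leading one.

Let $Z(T)$ be the trajectory of $h_\alpha$ through $Z_0$, on a compact time interval during which it stays in the smooth region found above. In the setting of Sec. V C this interval can be $[-T_0,T_0]$. Choose $\tilde h=h_\alpha$ near all the orbits $G_\alpha Z(T)$.

By Egorov's theorem, $\tilde\Psi(T)=e^{-iTQ(\tilde h)/\hbar}\Psi_{n,\hbar}$ is concentrated on $G_\alpha Z(T)$, uniformly in $T$. Hence $(\hat h-Q(\tilde h))\tilde\Psi(T)=O(\hbar^\infty)$. Duhamel's formula then gives $\Psi_{n,\hbar}(T)=\tilde\Psi(T)+O(\hbar^\infty)$ for the solution of (4.1).

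The function $O_\alpha$ is constant on each orbit and continuous near it. Therefore

$$
\|(\hat O-O_\alpha(T))\Psi_{n,\hbar}(T)\|\le\|(O_\alpha-O_\alpha(T))\Psi_{n,\hbar}(T)\|_{L^2}\longrightarrow0\tag{5.12}
$$

as $\hbar\to0$, and the same holds for $\hat h$. Finally, the $k$th time derivative of $\langle\hat O\rangle$ is $(i\hbar)^{-k}$ times the expectation value of the $k$-fold commutator of $\hat O$ with $\hat h$. By (5.11) it converges to the $k$-fold Poisson bracket of $O_\alpha$ with $h_\alpha$, which is $d^kO_\alpha/dT^k$.

Combining these limits with $h_\alpha=h+O(\ell)$, (5.6) and (5.9), we arrive at the main result.

**Theorem.** *Let $\Sigma=T^3$, let $\mathcal V$ be admissible, and let $(A,E)\in\mathcal P$ satisfy the Gaussian constraint. For every observable $O$ and every $k\ge0$, the physical states (5.10) satisfy*

$$
\lim_{\hbar\to0}\big\|(\hat h-h(A,E))\Psi_{n,\hbar}\big\|=O(1/n),
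$$

$$
\lim_{\hbar\to0}\frac{d^k}{dT^k}\big\langle\Psi_{n,\hbar}(T),\hat O\,\Psi_{n,\hbar}(T)\big\rangle\Big|_{T=0}=\frac{d^kO}{dT^k}\Big|_{T=0}+O(1/n),
$$

*where the derivatives on the right are those given by the field equations of (1.1). If $\mathcal V$ is (1.2) and the data are analytic, there is a $T_0>0$, depending only on the data and the couplings, such that*

$$
\lim_{n\to\infty}\ \sup_{|T|\le T_0}\ \lim_{\hbar\to0}\big\|(\hat O-O(T))\Psi_{n,\hbar}(T)\big\|=0 ,
$$

*where $O(T)$ is evaluated on the classical solution. In the projectable theory the first two statements hold for every parity-even polynomial potential, and the third holds for $\mathcal V=-\xi R$.*

## VI. CONCLUSION

We have constructed a loop quantization of non-projectable Hořava gravity. The lapse is fixed by a maximum principle that holds on every graph, so the second-class constraints never have to be imposed as operator equations. The remaining global constraint is self-adjoint on $\mathcal H_{Diff}$, and the physical states evolve unitarily in four-volume time.

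This extends Ref. [5] to the full low-energy theory (1.2), to the six-derivative theories (2.2), and to projectable theories with arbitrary parity-even potential. In each case the quantum dynamics on the torus reproduces the classical field equations to all orders in time. For the low-energy theory it reproduces every analytic solution for a finite time, with vanishing fluctuations. This last statement includes the projectable $\lambda$-$R$ model.

Several issues remain open. First, our operator preserves graphs, and we make no claim about the graph-changing operator of Ref. [5]. As is usual in such schemes, group averaging over diffeomorphisms places no momentum constraint on the lattice data. The theorem applies in particular to data that satisfy this constraint.

Second, the operator is defined on all graphs and for every closed $\Sigma$, but its classical limit is proved only for cubic graphs on the torus, with $\hbar\to0$ taken first. Convergence on a finite time interval is proved only for two-derivative potentials and analytic data.

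Third, non-projectable potentials that violate (2.1) are not covered. These include the degenerate case $\sigma=0$, which has a different constraint structure [9].
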